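\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\cconv}{\overline{\operatorname{conv}}}

\begin{document}

\title[Two powers force ultrametricity]{Quasi-stationarity for Two Powers of the Overlap Forces Ultrametricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random overlap structure is a random family of weighted particles with a positive semidefinite matrix $Q$ of overlaps. It is quasi-stationary if its law is unchanged when the log-weights receive increments $\lambda\psi(\kappa_i)$, where $\kappa$ is Gaussian with covariance the entrywise power $Q^{*r}$. Work of Arguin and Aizenman, Miller, Arguin, and Panchenko shows that quasi-stationarity for all $\lambda>0$ and all $r$ forces $Q$ to be ultrametric. Arguin and Chatterjee conjectured that $r=1$ and infinitely many other powers are enough. We prove that any two powers are enough, and that one is enough when $\psi$ is not affine. (If the powers are all even, the conclusion concerns $|q_{ij}|$.) We assume neither ergodicity nor any condition on the values of $Q$. In the remaining case, one power and affine $\psi$, there is a counterexample for every $r$. For linear $\psi$ we also show that a set of powers with an odd member singles out the mixtures of Ruelle cascades exactly when its reciprocals have infinite sum.
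\end{abstract}

\maketitle

\section{Introduction}

A random overlap structure (ROSt) is a random pair $(\xi,Q)$ consisting of weights $\xi_1\ge\xi_2\ge\cdots$ with sum $1$ and a positive semidefinite matrix $Q=(q_{ij})$ with unit diagonal. We discard particles of weight zero and merge particles with overlap $1$. Writing $q_{ij}=\sigma_i\cdot\sigma_j$ for unit vectors in a Hilbert space, we may view a ROSt as the random measure $\sum_i\xi_i\delta_{\sigma_i}$ up to isometry. Its law is determined by that of the overlaps $R_{ll'}=\sigma^l\cdot\sigma^{l'}$ of \emph{replicas} $\sigma^1,\sigma^2,\ldots$, that is, of an iid sample from this measure.

Let $\CC$ be the class of $\psi\in C^2(\R)$ such that $\psi'(0)\neq0$ and $\E e^{\lambda\psi(Z)}<\infty$ for all real $\lambda$, where $Z$ is standard Gaussian. A ROSt is \emph{$(r,\lambda)$-quasi-stationary} for $\psi$ if its law is preserved by
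\[
\xi_i\mapsto\frac{\xi_ie^{\lambda\psi(\kappa_i)}}{\sum_j\xi_je^{\lambda\psi(\kappa_j)}}
\]
followed by reordering. Here, given $(\xi,Q)$, the sequence $\kappa$ is centered Gaussian with covariance $Q^{*r}=(q_{ij}^r)$. The matrix $Q$ is \emph{ultrametric} if $q_{ij}\ge\min(q_{ik},q_{kj})$ for all $i,j,k$.

Aizenman, Sims and Starr \cite{ASS} proposed that invariance of this kind explains the hierarchy in the Parisi solution of the Sherrington--Kirkpatrick model. Assuming ergodicity and quasi-stationarity for all $r$ and $\lambda$, Arguin and Aizenman \cite{AA,A} showed that a ROSt with finitely many overlap values is a Ruelle Probability Cascade (RPC). Miller \cite{M} extended this to the case in which the closure of the set of overlap values has no limit points from below. He also asked whether ultrametricity follows from quasi-stationarity alone. The restriction on the overlap values has since been removed: Arguin \cite{A} derived the Ghirlanda--Guerra identities from quasi-stationarity for all $r$, and Panchenko \cite{P} proved that these identities imply ultrametricity.

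Each power supplies the identities for only one moment of the overlap, so this route needs enough powers to determine a measure. Arguin and Chatterjee \cite[Conjecture 1]{AC} conjectured, for linear $\psi$, that $r=1$ together with any infinite set of powers implies ultrametricity, and moreover that the ROSt is then a mixture of RPCs. They observed that a single field need not suffice. Recently Aronow and Lopatto \cite{AL} proved the full identities for mixed even $p$-spin models without perturbation. Their proof uses the spins and the Parisi equation, which an abstract ROSt does not have.

Our main theorem determines which functions $\psi$ and which sets of powers force ultrametricity.

\begin{theorem}\label{thm:main}
Let $\psi\in\CC$ and $\emptyset\ne\CR\subseteq\N$. Suppose that $\psi$ is not affine or that $|\CR|\ge2$. If $(\xi,Q)$ is $(r,\lambda)$-quasi-stationary for $\psi$ for all $r\in\CR$ and $\lambda>0$, then $(|q_{ij}|)$ is almost surely ultrametric. If $\CR$ contains an odd number, then also $q_{ij}\ge0$ for all $i,j$.

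If $\psi$ is affine and $|\CR|=1$, there is such a ROSt with non-negative overlaps that is not ultrametric.
\end{theorem}

The absolute values are needed when all the powers are even, since the vectors $\sigma_i$ can then be given independent random signs. The positive part comes from a statement about one Gaussian step. Let
\[
c(q)=\sum_{k\ge1}a_kq^k,\qquad a_k\ge0,\quad c(1)<\infty,\qquad D=\{k:a_k>0\}.
\]
Call a ROSt \emph{$c$-stable} if its law is preserved when the weights are multiplied by $e^{g_i}$ and renormalized, where $g$ is centered Gaussian with covariance $c(q_{ij})$.

\begin{theorem}\label{thm:gauss}
If $(\xi,Q)$ is $c$-stable and $|D|\ge2$, then $(|q_{ij}|)$ is almost surely ultrametric. If in addition $D$ contains an odd number, then $q_{ij}\ge0$ for all $i,j$.
\end{theorem}

Measures that are not atomic are covered as well.

\begin{corollary}\label{cor:ac}
Let $\mu$ be a random probability measure on the unit ball of a separable Hilbert space, and let $g$ be an independent centered Gaussian field with covariance $c(v\cdot v')$, where $|D|\ge2$. Suppose that the normalization of $e^{g(v)-c(|v|^2)/2}\mu(dv)$ has the law of $\mu$ up to isometry. Then the off-diagonal overlaps of an iid sample from $\mu$ satisfy the conclusions of Theorem \ref{thm:gauss}.
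\end{corollary}

Taking $c(q)=q+q^r$ proves the ultrametricity assertion of the Arguin--Chatterjee conjecture, with one further power in place of infinitely many. The second assertion of the conjecture is false, and the correct threshold is the M\"untz condition.

\begin{theorem}\label{thm:muntz}
Let $\psi(x)=x$ and let $\CR\subseteq\N$ contain an odd number. The ROSts that are $(r,\lambda)$-quasi-stationary for all $r\in\CR$ and $\lambda>0$ are exactly the mixtures of continuous RPCs if and only if $\sum_{r\in\CR}1/r=\infty$.
\end{theorem}

One form of Miller's question is left open. For non-affine $\psi$ we use quasi-stationarity along a sequence $\lambda\to0$, and we do not know whether a single $\lambda$ is enough.

Panchenko's proof reweights the measure by indicator functions of overlaps in order to duplicate replicas, and then compares barycenters of the duplicates. Those reweightings require the full Ghirlanda--Guerra identities, which can fail under our hypotheses (Proposition \ref{prop:sparse}). We keep the idea of using barycenters, but start instead from Arguin's past velocity \cite{A}, the average of the past increments of a particle. In Section \ref{sec:prelim} we replace this number by a vector $y(A)$ attached to each finite tuple $A$ of particles. Adding a particle $z$ to $A$ changes $y$ by the moments of $\delta_z-m$, where $m$ is a probability measure on points that stand in the same relation to $A$ as $z$ does. The same $m$ serves for every degree in $D$, and $y(A)$ does not depend on the order of $A$. Section \ref{sec:pos} proves that velocities and overlaps are non-negative. Section \ref{sec:proj} compares two degrees and deduces ultrametricity by a deterministic argument with orthogonal projections. We begin with the examples.

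\section{Ruelle Probability Cascades}\label{sec:rpc}

For $0<\alpha<1$ let $\Pi(\alpha)$ be the Poisson process on $(0,\infty)$ with intensity $\alpha s^{-\alpha-1}ds$. Its points are summable, and normalizing them gives the law $PD(\alpha,0)$. We use the \emph{marking property} \cite[Proposition A.2]{BS}. Give the points $u_i$ iid marks $m_i$ of law $\nu$, and let $Y>0$ be a function of the mark with $\E Y^\alpha<\infty$. Then the point process $(u_iY(m_i),m_i)$ has the law of $((\E Y^\alpha)^{1/\alpha}u_i,m_i')$, where the $m_i'$ are iid marks of law $Y^\alpha\nu/\E Y^\alpha$.

For each probability measure $\zeta$ on $[0,1]$ with $\zeta(\{1\})>0$ there is a continuous RPC in which $R_{12}$ has law $\zeta$. A single particle counts as the cascade with $\zeta=\delta_1$. We need the following standard facts \cite{R,BS,AA,BR}, \cite[Chapter 2]{Pbook}.
\begin{enumerate}
\item[(a)] An RPC is $(r,\lambda)$-quasi-stationary for linear $\psi$, for all $r$ and $\lambda$.
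\item[(b)] If $\alpha=\zeta(\{0\})>0$, the classes of the relation $q_{ij}>0$ have $PD(\alpha,0)$ masses. Their normalized contents are iid and independent of the masses.
\item[(c)] A ROSt with non-negative ultrametric overlaps is an RPC if it satisfies the Ghirlanda--Guerra identities
\begin{equation}\label{eq:gg}
n\,\E[fF(R_{1,n+1})]=\E f\;\E F(R_{12})+\sum_{l=2}^n\E[fF(R_{1l})]
\end{equation}
for all $n$, all $F\in C[0,1]$ and all bounded functions $f$ of $(R_{ll'})_{l,l'\le n}$.
\end{enumerate}

\begin{proposition}\label{prop:single}
Let $\psi$ be affine and $r\in\N$. There is a ROSt with non-negative overlaps that is $(r,\lambda)$-quasi-stationary for all $\lambda$ and is not ultrametric.
\end{proposition}

\begin{proof}
We may take $\psi(x)=x$. Put
\[
(\theta_1,\theta_2)=(\tfrac13,\tfrac23),\qquad(\alpha_0,\alpha_1,\alpha_2)=(\tfrac1{10},\tfrac35,\tfrac9{10}),\qquad t_b=\theta_b^{1/r}.
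\]
Let $(u_i)\sim\Pi(\alpha_0)$ and $(w^b_{in})_n\sim\Pi(\alpha_b)$, for $i\in\N$ and $b=1,2$, be independent. With orthonormal vectors $f_i,e^b_{in}$, give the particle $t_bf_i+(1-t_b^2)^{1/2}e^b_{in}$ the weight $u_i^{\theta_b}w^b_{in}$. We have $(u_i^{\theta_b})\sim\Pi(\alpha_0/\theta_b)$, and $\sum_nw^b_{in}$ has a finite moment of order $\alpha_0/\theta_b<\alpha_b$. So the total weight is finite.

The field with covariance $Q^{*r}$ is $\theta_bg_i+(1-\theta_b^2)^{1/2}g^b_{in}$, with independent standard Gaussians. Apply the marking property to each $(w^b_{in})_n$ and then to $(u_i)$. In law, one step multiplies the weights of type $b$ by
\[
\exp\Big(\tfrac{\lambda^2}2\big(\alpha_0\theta_b+\alpha_b(1-\theta_b^2)\big)\Big)=e^{17\lambda^2/60}.
\]
This does not depend on $b$, so the normalized structure is quasi-stationary. Two particles of type $1$ and one of type $2$ with the same $i$ have overlaps $t_1^2<t_1t_2=t_1t_2$.
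\end{proof}

The next example is Arguin's union of two cascades of equal velocity, described in \cite[Section 2]{M} for finitely many powers. We combine it with M\"untz's theorem.

\begin{proposition}\label{prop:sparse}
Let $\psi(x)=x$ and $\sum_{r\in\CR}1/r<\infty$. There is a ROSt that is $(r,\lambda)$-quasi-stationary for all $r\in\CR$ and $\lambda>0$ and is not a mixture of RPCs.
\end{proposition}

\begin{proof}
By M\"untz's theorem there are distinct probability measures $\nu_\pm$ on $[0,1]$ with the same $r$th moment for every $r\in\CR$. Take independent RPCs with $\zeta_\pm=(\delta_0+\delta_1+\nu_\pm)/3$. Using (b), realize their class masses as unnormalized Poisson points, with totals $Z_\pm$. By the marking property, one step scales the class masses in law by a constant $e^{v_\pm}$ and leaves the contents iid. By (a), the law of the contents does not change. Gaussian integration by parts and (a) give
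\[
v_\pm=\E\log\sum_i\xi^\pm_ie^{\lambda\kappa_i}=\frac{\lambda^2}2\int(1-q^r)\,d\zeta_\pm(q).
\]
Join the two structures with overlap zero between them, and normalize. The result is quasi-stationary for $r\in\CR$, since then $v_+=v_-$.

For some other $r$ we have $v_+\neq v_-$. Quasi-stationarity for that $r$ would make $\E\log(e^{nv_+}Z_++e^{nv_-}Z_-)$ affine in the number of steps $n$, but it is strictly convex. By (a), the union is not a mixture of RPCs.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

We first pass to Gaussian increments by a central limit argument, as in \cite{AA}. Let $C_\psi(q)=\sum_{k\ge1}\hat\psi_k^2q^k$, where $\hat\psi_k$ are the coefficients of $\psi$ in the orthonormal Hermite basis. This is the covariance of $\psi(Z)$ and $\psi(Z')$ for standard Gaussians with correlation $q$.

\begin{lemma}\label{lem:clt}
Let $\psi\in\CC$. The series $C_\psi$ has a term of odd degree, and it has at least two terms unless $\psi$ is affine. A ROSt that is $(r,\lambda)$-quasi-stationary along a sequence $\lambda\downarrow0$ is stable for $q\mapsto C_\psi(q^r)$. A ROSt that is stable for each of $c_1,c_2,\ldots$ is stable for $\sum c_n$, provided $\sum c_n(1)<\infty$.
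\end{lemma}

\begin{proof}
If there were no odd term, $\psi$ would be even and $\psi'(0)=0$. If there is only one term, $\psi$ is a polynomial, and the exponential moments force it to be affine.

After $\lfloor\lambda^{-2}\rfloor$ steps, let $W_i$ be the centered total increment of particle $i$. Given $(\xi,Q)$, the finite-dimensional laws of $W$ converge to Gaussian laws with covariance $C_\psi(q_{ij}^r)$. Also $\E e^{W_i}$ stays bounded, so $\sum_{i>M}\xi_ie^{W_i}\to0$ in probability as $M\to\infty$, uniformly for small $\lambda$. Hence the normalized weights converge in law in $\ell^1$, and the replica overlaps converge in law. Their law is the same for each $\lambda$, which gives stability. Composing steps adds the functions $c_n$, and the same truncation handles infinite sums.
\end{proof}

From now until the proofs of the theorems, $(\xi,Q)$ is $c$-stable and $D$ contains two numbers $k<k'$, at least one of them odd. We put $d=k'-k$.

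Let $S$ be the set of particles and $\CH$ its closed span. Let $X$ be the weak closure of $S$, a compact metrizable space in the weak topology. Define
\[
\phi(x)=(\sqrt{a_j}\,x^{\otimes j})_{j\in D}\in\bigoplus_{j\in D}\CH^{\otimes j},\qquad\text{so that}\quad\phi(x)\cdot\phi(x')=c(x\cdot x').
\]
A \emph{test function} is a function $F(x)=h\cdot\phi(x)$. Test functions are continuous on $X$. They include the homogeneous polynomials of degree $j\in D$ in the linear forms $\ell_u(x)=u\cdot x$. For $w$ in the closed span of $\phi(S)$ we write $w[F]=h\cdot w$.

By Kolmogorov's theorem the evolution has a stationary version indexed by $t\in\Z$, as in \cite{A}. It consists of one set $S$, positive weights $\xi_t$ on $S$, and Gaussian fields $g_t$ on $\bigoplus_{j\in D}\CH^{\otimes j}$, with
\[
\xi_t(\sigma)\propto\xi_{t-1}(\sigma)e^{g_t\cdot\phi(\sigma)}.
\]
We adjoin independent standard Gaussian fields $\gamma_1,\gamma_2,\ldots$ on $\CH$. They take no part in the dynamics and will only be used to choose bases.

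The \emph{time-$t$ basis} of $\CH$ is obtained by Gram--Schmidt from the particles in order of their $\xi_t$-weights, which are almost surely distinct. Let $\CF_t$ be generated by $S$, the $\gamma_n$, and the weights and fields at times $\le t$, all written in this basis. Given $\CF_t$, the fields $g_{t+1},g_{t+2},\ldots$ are independent and standard. For a random tuple $A$ of particles, let $\CF_t^A$ be generated by $\CF_t$ and the time-$t$ ranks of the members of $A$. These $\sigma$-fields increase with $t$. A vector or tensor is $\CF^A_t$-measurable if its coordinates in the time-$t$ basis are.

Let $\p_n$ be the law under which $A=(\sigma^1,\ldots,\sigma^n)$ is drawn from $\xi_0^{\otimes n}$. All weights are positive, so what holds $\p_n$-almost surely holds almost surely for every $A\in S^n$. A function of the process and of $A$ is \emph{remote} if, up to null sets, it is $\CF_t^A$-measurable for every $t$. A set $\tau(A)\subseteq S$ is remote if $1_{\{z\in\tau(A)\}}$ is a remote function of the tuple $Az$. A Borel construction that commutes with isometries takes remote objects to remote objects. On square-integrable random vectors, the projections $\E[\,\cdot\mid\CF_t^A]$ converge as $t\to-\infty$ to the projection $\E[\,\cdot\mid\CF_{-\infty}^A]$ onto the remote vectors.

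Define the \emph{velocity} of $A$ by $y(\emptyset)=0$ and
\begin{equation}\label{eq:y}
y(A)=\E\Big[\sum_{l=1}^n\phi(\sigma^l)-n\sum_{z\in S}\xi_0(z)\phi(z)\;\Big|\;\CF^A_{-\infty}\Big].
\end{equation}
It is bounded, remote and symmetric in $\sigma^1,\ldots,\sigma^n$. It lies in the closed span of $\phi(S)$ and does not involve the fields $\gamma_n$.

Let $\tau(A)$ be a remote set, where $n\ge0$, and suppose that $U=\{A:\tau(A)\neq\emptyset\}$ is non-empty with positive probability. Fix $s\in\N$. Let $W$ be an independent centered Gaussian field on $S$ with covariance $\theta(z\cdot z')^j$, where $\theta\ge0$ and $j\in D$. Consider the following experiment. Condition on $U\ne\emptyset$, draw $A$ from $\xi_0^{\otimes n}(\,\cdot\mid U)$, and then draw $z$ from the probability measure
\[
\eta(z)\propto\xi_{-s}(z)e^{W(z)},\qquad z\in\tau(A).
\]
Put $b_\eta=\sum_z\eta(z)\phi(z)$.

\begin{lemma}\label{lem:key}
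There are numbers $\epsilon_s\to0$, depending only on $U$, such that in this experiment every bounded remote vector $h=h(Az)$ satisfies
\[
\big|\E\,h\cdot\big(y(Az)-y(A)-\phi(z)+b_\eta\big)\big|\le\epsilon_s\sup|h|.
\]
\end{lemma}

\begin{proof}
Suppose that a tuple $B$ is selected with conditional probability $\pi(B)$ given all the fields, and that $\log\pi(B)$ has bounded first and second derivatives in $g_t$. This holds for each selection below. Let $h$ be bounded and $\CF^B_{t-1}$-measurable. Condition on $\CF_{t-1}$, integrate by parts for each fixed $B$, and sum over $B$. This gives
\begin{equation}\label{eq:ibp}
\E[g_t\cdot h]=\E[h\cdot\nabla_{g_t}\log\pi(B)],\qquad\E(g_t\cdot h)^2\le C\sup|h|^2.
\end{equation}

First take $B=A$, drawn from $\xi_0^{\otimes n}(\,\cdot\mid U)$. For every $t\le0$ the gradient in \eqref{eq:ibp} is the same vector $\Gamma$, namely $\sum_l\phi(\sigma^l)$ minus its average under $\xi_0^{\otimes n}(\,\cdot\mid U)$. Let $\Gamma_t=\E[\Gamma\mid\CF_t^A]$. For bounded remote $h(A)$, the variables $g_t\cdot h-h\cdot\Gamma_{t-1}$ are martingale differences with bounded second moments. Therefore
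\begin{equation}\label{eq:lln}
\frac1T\sum_{-T<t\le0}g_t\cdot h\longrightarrow h\cdot\Gamma_{-\infty}\quad\text{in }L^2.
\end{equation}
When $U=S^n$ the limit is $h\cdot y(A)$. The law for general $U$ is absolutely continuous with respect to $\p_n$, so the limit is the same. Hence $\Gamma_{-\infty}=y(A)$, and $\epsilon_s=\E|\Gamma_{-s}-y(A)|\to0$.

Now take $B=Az$. For $t\le-s$ the gradient is $\Gamma+\phi(z)-b_\eta$. Given $\CF^A_{-s}$, the particle $z$ is independent of the fields after time $-s$. So
\[
\E[g_t\cdot h]=\E\,h\cdot(\Gamma_{-s}+\phi(z)-b_\eta),\qquad t\le-s.
\]
Average over $-T<t\le-s$. By \eqref{eq:lln} for $\p_{n+1}$ and absolute continuity, the averages of $g_t\cdot h$ converge in probability to $h\cdot y(Az)$. They are bounded in $L^2$ by \eqref{eq:ibp}, so the expectations converge too.
\end{proof}

\begin{lemma}\label{lem:hull}
If $\tau(A)$ is remote, then almost surely, for all $A$ and all $z\in\tau(A)$,
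\[
\phi(z)-y(Az)+y(A)\in\cconv\,\phi(\tau(A)).
\]
\end{lemma}

\begin{proof}
Call this vector $p$, and let $h$ be $p$ minus its nearest point in the convex hull. Then $h$ is bounded and remote, and $h\cdot(p-b)\ge|h|^2$ for every $b$ in the hull. Suppose that $\{z\in\tau(A):|h|>\delta\}$ is non-empty with positive probability. Lemma \ref{lem:key} for this set, with $\theta=0$, gives $\delta^2\le\epsilon_s\sup|h|$. This fails for large $s$.
\end{proof}

Next we attach a subspace $H(\sigma)$ to each particle. For a cascade one should think of the span of the ancestors of $\sigma$, so that projecting $z$ onto it gives the last common ancestor of $\sigma$ and $z$.

\begin{proposition}\label{prop:H}
There is a countable family $\CE(\sigma)$ of remote vectors in $\CH$, containing $\sigma$ and closed under rational linear combinations, with the following properties. Let $H(\sigma)$ be its closure and $P_\sigma$ the orthogonal projection onto $H(\sigma)$. Almost surely, for all $\sigma\in S$, we have $P_\sigma X\subseteq X$ and
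\begin{equation}\label{eq:rho}
y(\sigma)=\phi(\sigma)-\int\phi\,d\rho_\sigma,
\end{equation}
where $\rho_\sigma$ is a probability measure whose support in the weak topology is exactly $P_\sigma X$.
\end{proposition}

\begin{proof}
Let $C=C(\sigma)$ be a remote positive trace class operator on $\CH$. Take infinitely many of the $\gamma_n$ on which $C$ does not depend. The vectors $C\gamma_n$ are remote, and almost surely their closed span is the closure of the range of $C$. We call this \emph{adjoining the range of $C$}. We will do it countably many times, using disjoint sets of indices $n$.

Start with $\sigma$. For $j\in D$, regard the degree $j$ component of $y(\sigma)$ as an operator $Y_j\colon\CH^{\otimes(j-1)}\to\CH$, and adjoin the range of $Y_jY_j^*$. This component is a symmetric tensor, so it will lie in $H(\sigma)^{\otimes j}$. Next, take vectors $e_1,\ldots,e_p$ already chosen and an open rational box $V\subseteq\R^p$, and let
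\[
\tau=\{z\in S:(e_1\cdot z,\ldots,e_p\cdot z)\in V\}.
\]
Let $C_\tau$ be the element of least Hilbert--Schmidt norm in $\cconv\{z\otimes z:z\in\tau\}$, or $0$ if $\tau$ is empty. Adjoin the range of every $C_\tau$. Repeat this step countably many times, and let $\CE(\sigma)$ be the rational span of all the vectors obtained.

If $\tau\ne\emptyset$, then $C_\tau=\int x\otimes x\,d\nu$ for a probability measure $\nu$ on the weak closure $\bar\tau$. The range of $C_\tau$ lies in $H(\sigma)$, so $\nu$ is carried by $H(\sigma)$. Thus $\bar\tau$ meets $H(\sigma)$. Given $x\in X$, use boxes that shrink to the coordinates $e\cdot x$ of $x$, for more and more $e$. The sets $\tau$ are non-empty, so by compactness $X\cap H(\sigma)$ contains a point with the same coordinates as $x$. That point is $P_\sigma x$.

Gram--Schmidt applied to $\CE(\sigma)$ gives a remote orthonormal basis of $H(\sigma)$. In these coordinates, let $\rho_\sigma$ be the conditional law of $P_\sigma\sigma^2$ given $\CF^\sigma_{-\infty}$, where $(\sigma,\sigma^2)$ has law $\p_2$. It is carried by the remote compact set $P_\sigma X$. Its support contains $P_\sigma\sigma^2$ almost surely, hence contains $P_\sigma S$, and hence equals $P_\sigma X$. Both sides of \eqref{eq:rho} lie in $\bigoplus_jH(\sigma)^{\otimes j}$. By \eqref{eq:y} they have the same inner product with every tensor product of basis vectors.
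\end{proof}

For $u\in\CH$ and an interval $I$, let $\Pi_{u,I}$ be the projection of $\CH^{\otimes k}$ onto the closed span of $\{z^{\otimes k}:z\in S,\ (u\cdot z)^d\in I\}$.

\begin{proposition}\label{prop:m}
Almost surely, for every tuple $A$ and every $z\in S$, there is a probability measure $m_{z|A}$ on $X$ such that
\begin{equation}\label{eq:m}
y(Az)-y(A)=\phi(z)-\int\phi\,dm_{z|A}.
\end{equation}
Moreover, for $m_{z|A}$-almost every $x$, all $\sigma\in A$, all $u\in\CE(\sigma)$ and all open rational intervals $I$,
\begin{equation}\label{eq:supp}
P_\sigma x=P_\sigma z,\qquad|\Pi_{u,I}x^{\otimes k}|\le|\Pi_{u,I}z^{\otimes k}|.
\end{equation}
\end{proposition}

\begin{proof}
Consider the sets $\{z:u\cdot z\in I\}$ and $\{z:|\Pi_{u,I}z^{\otimes k}|<p\}$, with $u,I$ as above and $p$ rational. Their finite intersections form a countable family of remote sets. Given $z$, choose a decreasing sequence of them that contains $z$ and is eventually inside each member containing $z$. By Lemma \ref{lem:hull}, the weak closure of each set in the sequence carries a probability measure satisfying \eqref{eq:m}. Take a subsequential limit of these measures. It satisfies \eqref{eq:supp} because the norm is weakly lower semicontinuous.
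\end{proof}

We say that $m_{z|A}$ \emph{conserves} a vector $u$ if $u\cdot x=u\cdot z$ for almost every $x$. Thus $m_{z|A}$ conserves $H(\sigma)$ for each $\sigma\in A$. By \eqref{eq:m}, $y(Az)$ and $y(A)$ agree on any homogeneous polynomial of degree $j\in D$ in forms $\ell_u$ with $u$ conserved. In particular, if we build a tuple by starting from $z$, we find
\begin{equation}\label{eq:v}
y(A)[\ell_z^j]=y(z)[\ell_z^j]=:v_j(z)\qquad\text{for }z\in A,\ j\in D.
\end{equation}

\section{Positivity}\label{sec:pos}

The next lemma expresses the fact that a subset of the particles cannot outgrow a set containing it.

\begin{lemma}\label{lem:mono}
Almost surely, $y(\sigma)[\ell_x^j]\ge0$ for all $\sigma\in S$, $x\in X$ and $j\in D$.
\end{lemma}

\begin{proof}
In the experiment of Lemma \ref{lem:key}, let
\[
L_\theta(\tau)=\log\frac{\sum_{z\in\tau}\xi_{-s}(z)e^{W(z)}}{\sum_{z\in\tau}\xi_{-s}(z)}.
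\]
Integration by parts in $W$ gives $\frac d{d\theta}\E L_\theta(\tau)=\frac12\E(\phi(z)-b_\eta)[\ell_z^j]$. By Lemma \ref{lem:key} and \eqref{eq:v},
\begin{equation}\label{eq:growth}
\frac d{d\theta}\E L_\theta(\tau)=\frac12\E\big(v_j(z)-y(A)[\ell_z^j]\big)+O(\epsilon_s),
\end{equation}
uniformly in $\theta$. On the other hand,
\begin{equation}\label{eq:compare}
\limsup_{\theta\to\infty}\theta^{-1}\E\big(L_\theta(\tau)-L_\theta(\tau')\big)\le0\qquad\text{if }\tau\subseteq\tau'.
\end{equation}
Indeed, the difference is at most $\log(\xi_{-s}(\tau')/\xi_{-s}(\tau))$, which is finite and does not depend on $\theta$. Also $L_\theta/\theta$ is bounded in $L^2$ for $\theta\ge1$, because $\E e^{L_\theta}=e^{\theta/2}$ and $L_\theta$ is at least the $\xi_{-s}$-average of $W$ over the set.

It suffices to prove the lemma for $x\in S$. If it fails, there are rationals $\beta$ and $\delta>0$ for which
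\[
\tau(\sigma)=\{z:\beta\le v_j(z)<\beta+\delta,\ y(\sigma)[\ell_z^j]<-2\delta\}
\]
is non-empty with positive probability. Let $\tau'=\{z:\beta\le v_j(z)<\beta+\delta\}$ on the event that some $\tau(\sigma)$ is non-empty, and let $\tau'=\emptyset$ otherwise. Apply \eqref{eq:growth} to $\tau$ with $A=(\sigma)$ and to $\tau'$ with $A=\emptyset$. Both experiments condition on the same event. The first derivative is at least $(\beta+2\delta)/2-o(1)$ and the second is at most $(\beta+\delta)/2+o(1)$, as $s\to\infty$ and uniformly in $\theta$. For large $s$ this contradicts \eqref{eq:compare}.
\end{proof}

We now show that the velocities of single particles determine the geometry. The second assertion below replaces Talagrand's positivity principle (see \cite[Chapter 2]{Pbook}), which assumes the full identities \eqref{eq:gg}.

\begin{proposition}\label{prop:pos}
Almost surely the following hold.
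\begin{enumerate}
\item[(i)] If $F$ is a test function and $y(z)[F]=0$ for all $z\in S$, then $F$ is constant on $S$.
\item[(ii)] $x\cdot x'\ge0$ for all $x,x'\in X$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a square-integrable remote vector $h(\sigma)$, put $\bar h=\sum_z\xi_0(z)h(z)$ and $\CT h=\E[\bar h\mid\CF^\sigma_{-\infty}]$. Under $\p_1$ we have $\E[h'\cdot\CT h]=\E[\bar h'\cdot\bar h]$, so $\CT$ is a positive self-adjoint contraction. Hence $\CT^N\phi$ converges to a vector $o$ with $\CT o=o$. Then $\E|\bar o|^2=\E|o|^2$, so $o(\sigma)$ does not depend on $\sigma$.

If $h$ takes values in a remote closed convex set that does not depend on $\sigma$, then so does $\CT h$. To see this, let $h'$ be $\CT h$ minus its nearest point in the set. Then $|h'|^2\le h'\cdot(\CT h-\bar h)$, and the right side has mean zero.

Let $K$ be the closed convex cone generated by $\{y(z):z\in S\}$. By \eqref{eq:y} we have $y=\phi-\CT\phi$, so $\phi-\CT^N\phi=\sum_{n<N}\CT^ny$. It follows that
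\[
o\in\cconv\,\phi(S),\qquad\phi(\sigma)-o\in K\quad\text{for all }\sigma\in S.
\]
This gives (i). For (ii), take an odd $j\in D$, and let the subscript $j$ denote the component of degree $j$. If $w\in K$, Lemma \ref{lem:mono} gives $w_j\cdot\phi_j(z)\ge0$ for all $z\in S$, and therefore $w_j\cdot o_j\ge0$. Hence
\[
a_j(\sigma\cdot z)^j=\phi_j(\sigma)\cdot\phi_j(z)\ge o_j\cdot\phi_j(z)\ge|o_j|^2\ge0.
\]
Now take weak limits, in one variable at a time.
\end{proof}

\section{Projection}\label{sec:proj}

Fix a realization on which the results of Sections \ref{sec:prelim} and \ref{sec:pos} hold. We will show that $P_\sigma z=P_z\sigma$ for all particles $\sigma,z$, and that this vector behaves as their last common ancestor. An intermediate step, $P_\sigma z\in H(z)$, is suggested by the notion of one-basedness in model theory, although no result of that subject is used.

\begin{lemma}\label{lem:conserve}
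If $\sigma,z\in S$, $x_0\in X$ and $P_\sigma x_0\ne P_\sigma z$, then $m_{z|\sigma}$ conserves $x_0$.
\end{lemma}

\begin{proof}
The two projections lie in $X$, so their inner product is non-negative. As they are distinct, they are not opposite. We can therefore choose $u\in\CE(\sigma)$ with $|u\cdot x_0|\neq|u\cdot z|$. Choose an open rational interval $I$ that contains $(u\cdot x_0)^d$ but not $(u\cdot z)^d$.

Let $z'\in S$ satisfy $(u\cdot z')^d\in I$. Computing $y(\sigma zz')-y(\sigma)$ from \eqref{eq:m} in the two possible orders shows that
\[
m_{z|\sigma}+m_{z'|\sigma z}\quad\text{and}\quad m_{z'|\sigma}+m_{z|\sigma z'}
\]
agree on test functions. Take
\[
F=\ell_{z'}^k\big(\ell_u^d-(u\cdot z')^d\big),
\]
whose terms have degrees $k'$ and $k$. All four measures conserve $u$, so $F$ vanishes under $m_{z'|\sigma z}$ and $m_{z'|\sigma}$. Under the other two, its second factor is the same non-zero constant. Since $m_{z|\sigma z'}$ conserves $z'$, we obtain
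\[
\int(z'\cdot x)^k\,dm_{z|\sigma}(x)=(z'\cdot z)^k.
\]

This holds for every such $z'$, so $\Pi_{u,I}x^{\otimes k}$ has mean $\Pi_{u,I}z^{\otimes k}$ under $m_{z|\sigma}$. By \eqref{eq:supp} its norm never exceeds the norm of its mean, so it is almost surely constant. The point $x_0$ is a weak limit of particles $z'$ as above, so $x_0^{\otimes k}$ lies in the range of $\Pi_{u,I}$. Thus $(x_0\cdot x)^k=(x_0\cdot z)^k$ for almost every $x$. Both inner products are non-negative, so they are equal.
\end{proof}

\begin{lemma}\label{lem:equal}
Let $\sigma\in S$ and $x_0,x_1\in X$. Suppose that for each $j\in\{k,k'\}$ the number $J_j=y(\sigma)[\ell_{x_0}^i\ell_{x_1}^{j-i}]$ does not depend on $i\in\{0,\ldots,j\}$. Then $P_\sigma x_0=P_\sigma x_1$.
\end{lemma}

\begin{proof}
Write $s_i=\ell_{x_i}$ and $\beta_i=s_i(\sigma)$. We have $s_i\ge0$ on $X$ by Proposition \ref{prop:pos}, and $J_j\ge0$ by Lemma \ref{lem:mono}. If $G$ is a homogeneous polynomial of degree $j\in\{k,k'\}$ in two variables, \eqref{eq:rho} gives
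\begin{equation}\label{eq:G}
\int G(s_0,s_1)\,d\rho_\sigma=G(\beta_0,\beta_1)-J_jG(1,1).
\end{equation}

Suppose first that $\beta_0\ne\beta_1$, say $\beta_0<\beta_1$. Take $G=(\beta_0s_1-\beta_1s_0)^2(s_0+s_1)^{k'-2}$. It is non-negative on $X$, with $G(\beta_0,\beta_1)=0$ and $G(1,1)>0$. So \eqref{eq:G} forces $J_{k'}=0$, and $s_0=(\beta_0/\beta_1)s_1$ on the support $P_\sigma X$ of $\rho_\sigma$. By \eqref{eq:rho} this relation gives $J_k=(\beta_0/\beta_1)^kJ_k$, so $J_k=0$ as well. Thus $\int s_1^j\,d\rho_\sigma=\beta_1^j$ for both $j=k$ and $j=k'$. By the equality case of Jensen's inequality, $s_1=\beta_1$ on $P_\sigma X$, and so $s_0=\beta_0$ there. But $s_1(P_\sigma x_0)=s_0(P_\sigma x_1)$, a contradiction.

Hence $\beta_0=\beta_1$. Now \eqref{eq:G} with $G=(s_1-s_0)^2(s_0+s_1)^{k'-2}$ shows that $s_1=s_0$ on $P_\sigma X$. Evaluating at $P_\sigma x_1$ and $P_\sigma x_0$ and subtracting gives $|P_\sigma(x_1-x_0)|^2=0$.
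\end{proof}

\begin{lemma}\label{lem:tree}
Let $\sigma,z\in S$. Then $P_\sigma z\in H(z)$. Moreover, every $x\in X\cap H(\sigma)$ satisfies $x\in H(z)$ or $P_zx=P_z\sigma$.
\end{lemma}

\begin{proof}
Suppose that $x\in X\cap H(\sigma)$ satisfies neither alternative, and put $x_0=P_zx\in X$. We first claim that
\begin{equation}\label{eq:star}
x_0\notin H(\sigma)\quad\text{and}\quad P_\sigma x_0=P_\sigma z.
\end{equation}
The measure $m_{\sigma|z}$ conserves $x_0\in H(z)$, and it conserves $x$ by Lemma \ref{lem:conserve}. The measure $m_{z|\sigma}$ conserves $x\in H(\sigma)$. If \eqref{eq:star} fails, then $m_{z|\sigma}$ also conserves $x_0$, either because $x_0\in H(\sigma)$ or by Lemma \ref{lem:conserve}. In that case, for $F=\ell_{x_0}^i\ell_x^{j-i}$ with $j\in\{k,k'\}$,
\[
y(\sigma)[F]=y(\sigma z)[F]=y(z)[F].
\]
By \eqref{eq:rho} the right side does not depend on $i$, since $\ell_x=\ell_{x_0}$ on $H(z)$. Lemma \ref{lem:equal} gives $x=P_\sigma x=P_\sigma P_zx$. Then $|x|\le|P_zx|$, so $x\in H(z)$, contrary to assumption. This proves \eqref{eq:star}.

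Let $a=P_\sigma z$ and $a'=P_z\sigma$, and suppose that $a\notin H(z)$. Then $|P_za|<|a|$, so \eqref{eq:star} is false for $x=a$. Therefore $P_za=a'$ and $|a'|<|a|$. By symmetry, $a'\notin H(\sigma)$ would give $|a|<|a'|$, so $a'\in H(\sigma)$. Now $w=a-a'$ lies in $H(\sigma)$ and is orthogonal to $H(z)$. Hence $|w|^2=w\cdot a=w\cdot z=0$, a contradiction. So $a\in H(z)$.

Return to a general $x$ satisfying neither alternative. The vector $w=x_0-a$ lies in $H(z)$, and by \eqref{eq:star} it is orthogonal to $H(\sigma)$. Hence $|w|^2=w\cdot x_0=w\cdot x=0$. Then $x_0=a\in H(\sigma)$, which contradicts \eqref{eq:star}.
\end{proof}

It remains to exclude the mismatch of scales seen in Proposition \ref{prop:single}.

\begin{proposition}\label{prop:sym}
For all $\sigma,\sigma'\in S$ we have $P_\sigma\sigma'=P_{\sigma'}\sigma$, and this vector has squared norm $\sigma\cdot\sigma'$.
\end{proposition}

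\begin{proof}
Let $a=P_\sigma\sigma'$, $a'=P_{\sigma'}\sigma$ and $f=a-a'$. By Lemma \ref{lem:tree}, both $a$ and $a'$ lie in $X\cap H(\sigma)\cap H(\sigma')$. In particular
\begin{equation}\label{eq:f}
f\cdot\sigma'-f\cdot\sigma=f\cdot a-f\cdot a'=|f|^2.
\end{equation}

We claim that each $z\in S$ has $f\in H(z)$ or $f\perp H(z)$. By Lemma \ref{lem:tree}, each of $a,a'$ either lies in $H(z)$ or has projection onto $H(z)$ equal to both $P_z\sigma$ and $P_z\sigma'$. The claim is clear if the same alternative holds for $a$ and $a'$. Otherwise we may suppose that $a\in H(z)$ and $P_za'=P_z\sigma=P_z\sigma'=:p$. Then $p\in H(\sigma)$ by Lemma \ref{lem:tree}, so $w=a-p$ lies in $H(\sigma)\cap H(z)$. Hence $w\cdot a=w\cdot\sigma'=w\cdot p$. This gives $P_zf=w=0$, and proves the claim.

Let $S_f=\{z:f\in H(z)\}$, which contains $\sigma$ and $\sigma'$. Put
\[
\Lambda(x)=\big((f\cdot x)^k,(f\cdot x)^{k'}\big)\in\R^2,\qquad\chi=y(\sigma)[\Lambda]\in\R^2.
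\]
If $z\in S_f$, both $m_{z|\sigma}$ and $m_{\sigma|z}$ conserve $f$, so $y(z)[\Lambda]=\chi$. If $z\notin S_f$, then $\Lambda(z)=0$, and $y(z)[\Lambda]=0$ by \eqref{eq:rho}.

Let $e\in\R^2$ be such that $M=\sup_{S_f}e\cdot\Lambda\ge0$. Then $e\cdot\Lambda\le M$ on $S$, and hence on $X$. By \eqref{eq:rho}, $e\cdot\chi\ge e\cdot\Lambda(z)-M$ for every $z\in S_f$, so $e\cdot\chi\ge0$. In particular, $e\cdot\Lambda(\sigma)\ge0$ implies $e\cdot\chi\ge0$. Therefore $\chi$ is a non-negative multiple of $\Lambda(\sigma)$, and likewise of $\Lambda(\sigma')$.

If $\chi\neq0$, then $\Lambda(\sigma)$ and $\Lambda(\sigma')$ are non-zero and positively proportional. As $k\neq k'$, they are equal. If $\chi=0$, then $y(z)[\Lambda]=0$ for all $z$, and they are equal by Proposition \ref{prop:pos}(i). One of $k,k'$ is odd, so $f\cdot\sigma=f\cdot\sigma'$, and $f=0$ by \eqref{eq:f}. Finally, $\sigma\cdot\sigma'=\sigma\cdot a=a'\cdot a=|a|^2$.
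\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Suppose first that $D$ contains an odd number. The overlaps are non-negative by Proposition \ref{prop:pos}. Let $\sigma,\sigma',z\in S$ satisfy $\sigma\cdot z<\sigma'\cdot z$. We must show that $\sigma\cdot\sigma'\le\sigma\cdot z$. Put $a=P_\sigma\sigma'=P_{\sigma'}\sigma$. Since $P_z\sigma\ne P_z\sigma'$, Lemma \ref{lem:tree} applied to $\sigma$ and to $\sigma'$ gives $a\in H(z)$. Therefore $|a|^2=a\cdot\sigma=a\cdot P_z\sigma\le|a|\,|P_z\sigma|$. By Proposition \ref{prop:sym},
\[
\sigma\cdot\sigma'=|a|^2\le|P_z\sigma|^2=\sigma\cdot z.
\]

In general, let $p$ be the largest power of $2$ dividing every element of $D$. Then $(\xi,Q^{*p})$ is stable for $\sum_{j\in D}a_jq^{j/p}$, which has an odd term. So $Q^{*p}$ is ultrametric, and hence so is $(|q_{ij}|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:clt}, the ROSt is stable for $\sum_{r\in\CR'}C_\psi(q^r)$ whenever $\CR'\subseteq\CR$ is finite. Under the hypothesis, $\CR'$ can be chosen so that this series has at least two terms, and so that it has an odd term if $\CR$ contains an odd number. Apply Theorem \ref{thm:gauss}. The last assertion is Proposition \ref{prop:single}.
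\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ac}]
Let $(v_i)$ be an iid sample from $\mu$, put $q_{ij}=v_i\cdot v_j$ for $i\ne j$, and take $\xi\sim PD(\frac12,0)$ independently. A Gaussian sequence with covariance $4c(q_{ij})$ can be written as
\[
2g(v_i)+2\big(c(1)-c(|v_i|^2)\big)^{1/2}Z_i,
\]
with the $Z_i$ independent standard Gaussians. Condition on $\mu$ and $g$, and use the marking property. The new weights are $PD(\frac12,0)$, and their marks are iid with law proportional to $e^{g(v)-c(|v|^2)/2}\mu(dv)$. So $(\xi,Q)$ is $4c$-stable, and Theorem \ref{thm:gauss} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:muntz}]
Necessity is Proposition \ref{prop:sparse}, and mixtures of RPCs are quasi-stationary by (a). For the rest we follow Arguin's route \cite{A} from a common velocity to \eqref{eq:gg}. Suppose that $\sum_{r\in\CR}1/r=\infty$ and that the ROSt is quasi-stationary for all $r\in\CR$ and $\lambda>0$. By Lemma \ref{lem:clt} it is stable for $c(q)=\sum_{r\in\CR}2^{-r}q^r$. So its overlaps are non-negative and ultrametric.

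Fix $r\in\CR$, and use the notation of Lemma \ref{lem:mono} with $j=r$ and $A=\emptyset$. Quasi-stationarity for this $r$ and \eqref{eq:y} give
\[
\frac d{d\theta}\E L_\theta(S)=\frac12\E(1-R_{12}^r)=\frac12\E v_r(\sigma^1).
\]
Apply \eqref{eq:growth} and \eqref{eq:compare} to $\tau=\{z:v_r(z)>\sup_Sv_r-\delta\}$ and $\tau'=S$. Letting $s\to\infty$ and $\delta\to0$ gives $\E\sup_Sv_r\le\E v_r(\sigma^1)$. Hence $v_r$ is constant on $S$.

Let $f$ be a bounded function of $(R_{ll'})_{l,l'\le n}$ and of $v=(v_r)_{r\in\CR}$. It is remote, so \eqref{eq:y} and \eqref{eq:v} give
\[
n\,\E[fR_{1,n+1}^r]=\E\Big[f\Big(1-v_r+\sum_{l=2}^nR_{1l}^r\Big)\Big].
\]
The case $n=1$ reads $\E[R_{12}^r\mid v]=1-v_r$. So, conditionally on $v$, the identities \eqref{eq:gg} hold for $F=1$ and for $F(q)=q^r$ with $r\in\CR$. By M\"untz's theorem they hold for all $F\in C[0,1]$. By (c), the ROSt is an RPC conditionally on $v$.
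\end{proof}

\begin{thebibliography}{99}

\bibitem{ASS} M. Aizenman, R. Sims and S. Starr, \emph{Mean-field spin glass models from the cavity--ROSt perspective}, Contemp. Math. 437 (2007), 1--30.

\bibitem{A} L.-P. Arguin, \emph{Competing particle systems and the Ghirlanda--Guerra identities}, Electron. J. Probab. 13 (2008); arXiv:0712.2338.

\bibitem{AA} L.-P. Arguin and M. Aizenman, \emph{On the structure of quasi-stationary competing particle systems}, Ann. Probab. 37 (2009), 1080--1113.

\bibitem{AC} L.-P. Arguin and S. Chatterjee, \emph{Random overlap structures: properties and applications to spin glasses}, Probab. Theory Related Fields 156 (2013); arXiv:1011.1823.

\bibitem{AL} P. M. Aronow and P. Lopatto, \emph{Overlap structure of mixed even $p$-spin models}, arXiv:2609.17442 (2026).

\bibitem{BR} F. Baffioni and F. Rosati, \emph{Some exact results on the ultrametric overlap distribution in mean field spin glass models (I)}, Eur. Phys. J. B 17 (2000), 439--447.

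\bibitem{BS} E. Bolthausen and A.-S. Sznitman, \emph{On Ruelle's probability cascades and an abstract cavity method}, Comm. Math. Phys. 197 (1998), 247--276.

\bibitem{M} J. Miller, \emph{Quasi-stationary random overlap structures and the continuous cascades}, arXiv:0806.1915 (2008).

\bibitem{P} D. Panchenko, \emph{The Parisi ultrametricity conjecture}, Ann. of Math. 177 (2013), 383--393.

\bibitem{Pbook} D. Panchenko, \emph{The Sherrington--Kirkpatrick Model}, Springer, 2013.

\bibitem{R} D. Ruelle, \emph{A mathematical reformulation of Derrida's REM and GREM}, Comm. Math. Phys. 108 (1987), 225--239.

\end{thebibliography}

\end{document}
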